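\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gm}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A Short Construction of Residue Fields for Schur-finite
Rational Rigid 2-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

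\begin{abstract}
We give a direct proof of Hyslop's theorem that a Schur-finite rational
rigid 2-ring has enough tt-fields of the form $\Perf(L)$, with $L$ an even
2-periodic field, and satisfies the nerves of steel condition. The fields
come from Deligne's splitting algebra, applied to a morphism instead of an
object, and from an explicit quotient of a commutative dg algebra. Nerves of
steel then follows from rank--nullity.
\end{abstract}

\maketitle

\section{Introduction}

Balmer \cite{Bal20} constructed a surjection from the homological spectrum
of a rigid tt-category onto its Balmer spectrum. The \emph{nerves of steel
condition} asks that this map be bijective. It can fail \cite{BHR26,Cou26},
but Hyslop \cite{Hys26} proved that it holds for Schur-finite rational rigid
2-rings, and that each homological prime of such a 2-ring comes from a
functor to modules over a field. This note gives a short proof of both
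statements.

\subsection{Some background}
Let $\cC$ be a rational rigid 2-ring, let $\fmod(\cC)$ be the category of
finitely presented additive presheaves on its homotopy category, and let
$h\colon\cC\to\fmod(\cC)$ be the Yoneda functor. A \emph{homological prime}
is a maximal proper Serre $\otimes$-ideal $\gm\subset\fmod(\cC)$, and
$\Spc^h(\cC)$ is the set of these. From tensor triangular geometry we need
only the following, which is valid for any rigid tt-category.

\begin{fact}[{\cite[\S2]{BKS19}, \cite[\S2, Corollary~3.9]{Bal20}}]
\label{fact:mod}\leavevmode
\begin{enumerate}
\item[(a)] The category $\fmod(\cC)$ is abelian, with a right exact tensor
product. The functor $h$ is homological and symmetric monoidal, each
$h(X)\otimes-$ is exact, and each object of $\fmod(\cC)$ is $\im h(f)$ for
some map $f$ in $\cC$.
\item[(b)] A symmetric monoidal homological functor from $\cC$ to super
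vector spaces extends along $h$ to an exact symmetric monoidal functor.
\item[(c)] The comparison map $\phi\colon\Spc^h(\cC)\to\Spc(\cC)$,
$\gm\mapsto h^{-1}(\gm)$, is surjective.
\end{enumerate}
\end{fact}

Our even 2-periodic fields will be the commutative dg algebras
$L=k[u^{\pm1}]$ with zero differential, where $|u|=2$ and $k$ is
algebraically closed of characteristic zero. Every $L$-module is free, and
$M\mapsto\pi_0M\oplus\pi_1M$ is a symmetric monoidal equivalence from the
homotopy category of $\Mod(L)$ to super vector spaces over $k$. We identify
the two. In particular, $\Mod(L)$ is a tt-field in the sense of
\cite{BKS19}.

\begin{definition}
A \emph{point} of $\cC$ is an exact symmetric monoidal functor
$F\colon\cC\to\Perf(L)$, for some $L$ as above. We also write $F$ for its
colimit-preserving extension $\Ind(\cC)\to\Mod(L)$.
\end{definition}

By Fact~\ref{fact:mod}(b), a point induces an exact functor on $\fmod(\cC)$.
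Its kernel $\gm_F$ is a proper Serre $\otimes$-ideal, determined by
\begin{equation}\label{eq:kernel}
\im h(f)\in\gm_F\iff F(f)=0.
\end{equation}

\subsection{Layout of the paper}
In \S2 we recall Schur-finiteness and prove two lemmas on Young
symmetrizers. In \S3 we show that every map which is not
$\otimes$-nilpotent survives at some point. In \S4 we deduce the main
theorem of \cite{Hys26}:

\begin{theorem}[Theorem~\ref{thm:fields}; Theorem~\ref{thm:nos}]
\label{thm:main}
For any Schur-finite rational rigid 2-ring $\cC$, the following hold.
\begin{enumerate}
\item[(a)] Every homological prime is $\gm_F$ for a point
$F\colon\cC\to\Perf(L)$. Thus $\cC$ has enough tt-fields, all given by even
2-periodic fields.
\item[(b)] The map $\phi\colon\Spc^h(\cC)\to\Spc(\cC)$ is a bijection.
\end{enumerate}
\end{theorem}

The proof of (a) in \cite{Hys26} combines Deligne's splitting argument
\cite[\S2]{Del02} with three further inputs: the theory of
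Nullstellensatzian objects \cite[Appendix~A]{BSY22}, their classification
among rational $\mathbb{E}_\infty$-rings \cite[Theorem~A]{BSY22}, and the
identification of the constructible and homological spectra
\cite[Theorem~7.1]{BHR26}. We keep Deligne's argument and use none of the
other three. The reason is that his lemma, once stated for morphisms, does
two jobs: it makes objects free, and it produces an algebra lying over a
prescribed homological prime. What remains is to map a commutative dg
algebra to a field, which we do by hand.

The proof of (b) in \cite{Hys26} verifies the exact-nilpotence condition,
using filtered objects, categorical dimensions, and a classification of
prime ideals of polynomial functors by the Littlewood--Richardson rule. We
replace all of this with one observation: the objects that a point kills
determine its dimensions, and its dimensions determine its ranks.

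Balmer and Ni \cite{BN26} have since extended (b) to integrally Schur-finite
rigid tt-categories, without using models, and we do not recover that
generality. I have seen only the abstract and parts of the introduction of
their paper. These concern (b) and announce no construction of the tt-fields
in (a), but their argument may overlap with the dimension count in
Proposition~\ref{prop:rank}.

\subsection{Conventions and notation}
\begin{enumerate}
\item[(a)] A \emph{rational rigid 2-ring} is an essentially small,
idempotent complete, $\QQ$-linear, stably symmetric monoidal
$\infty$-category whose objects are all dualizable. Equalities of maps are
meant in the homotopy category.
\item[(b)] An \emph{algebra} is a commutative algebra $A$ in $\Ind(\cC)$,
and $\pi_0A$ is the ring of maps $\one\to A$. We write $\Mod_{\cC}(A)$ for
its modules in $\Ind(\cC)$. This category is generated by the compact
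objects $A\otimes X$ with $X\in\cC$. Since $\one$ is compact, a filtered
colimit of non-zero algebras is non-zero.
\item[(c)] A map $f$ is \emph{$\otimes$-nilpotent} if $f^{\otimes n}=0$ for
some $n\geq1$. If $M$ is dualizable and $\mathrm{id}_M$ is
$\otimes$-nilpotent, then $M=0$. Indeed, $M^{\otimes(n-1)}$ is a retract of
$M^{\otimes n}\otimes M^\vee$ for $n\geq2$.
\end{enumerate}

\section{Background on Schur Functors}

\subsection{Recollection on Young symmetrizers}
Let $\lambda$ be a partition of $n\geq1$, and number the boxes of its
diagram. In $\QQ[\Sigma_n]$, let $a_\lambda$ be the sum of the permutations
preserving each row, let $b_\lambda$ be the signed sum of those preserving
each column, and put $c_\lambda=a_\lambda b_\lambda$.

\begin{fact}[{\cite[Theorem~4.3]{FH91}}]\label{fact:young}
Each $c_\lambda$ is a non-zero multiple of an idempotent, and the left
ideals $\QQ[\Sigma_n]c_\lambda$ give all the irreducible representations of
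$\Sigma_n$. Hence the $c_\lambda$ together generate $\QQ[\Sigma_n]$ as a
two-sided ideal.
\end{fact}

\begin{definition}
The \emph{Schur functor} $\cS_\lambda$ sends $X$ to the summand of
$X^{\otimes n}$ cut out by this idempotent. The 2-ring $\cC$ is
\emph{Schur-finite} if for every $X\in\cC$ there is a $\lambda$ with
$\cS_\lambda(X)=0$.
\end{definition}

Schur functors preserve retracts and commute with $\QQ$-linear symmetric
monoidal functors.

\subsection{Two helper lemmas}
Write $e_n^+$ and $e_n^-$ for the symmetrizing and antisymmetrizing
idempotents of $\QQ[\Sigma_n]$. The first lemma uses the pigeonhole argument
of \cite[\S2]{Del02}, which was applied to morphisms by Kimura
\cite[\S6]{Kim05}.

\begin{lemma}\label{lem:parity}
Let $f$ be a map in a $\QQ$-linear symmetric monoidal category which is not
$\otimes$-nilpotent. Then $e_n^+f^{\otimes n}\neq0$ for all $n\geq1$, or
$e_n^-f^{\otimes n}\neq0$ for all $n\geq1$.
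\end{lemma}

\begin{proof}
Suppose that $e_n^+f^{\otimes n}=0$ and $e_m^-f^{\otimes m}=0$, and put
$N=nm$. Since $f^{\otimes N}$ is equivariant,
$I=\{z\in\QQ[\Sigma_N]: zf^{\otimes N}=0\}$ is a two-sided ideal. It
contains the symmetrizer on any $n$ letters and the antisymmetrizer on any
$m$ letters. A diagram $\lambda$ with $N$ boxes has a row of length at least
$n$ or a column of length at least $m$. Summing over cosets gives
$a_\lambda\in I$ in the first case and $b_\lambda\in I$ in the second. So
$I$ contains every $c_\lambda$, hence contains $1$, and $f^{\otimes N}=0$.
\end{proof}

The second is an easy case of the hook theorem of Berele and Regev
\cite{BR87}.

\begin{lemma}\label{lem:dim}
Let $V=V_0\oplus V_1$ be a finite-dimensional super vector space in
characteristic zero, and let $r\geq1$. Then $\dim V_0\geq r$ if and only if
$\cS_\lambda(V)\neq0$ for every $\lambda$ with at most $r$ rows.
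\end{lemma}

\begin{proof}
Fix a homogeneous basis of $V$, and view the basis tensors of
$V^{\otimes|\lambda|}$ as fillings of the diagram by basis vectors.

If $v_1,\dots,v_r$ are distinct even basis vectors, let $t$ be the filling
with $v_i$ throughout row $i$. Its stabilizer is the row group, which meets
the column group trivially. The coefficient of $t$ in $c_\lambda t$ is
therefore the order of the row group, so $\cS_\lambda(V)\neq0$.

If $\dim V_0<r$, let $\lambda$ be a rectangle with $r$ rows and
$n>r\dim V_1$ columns. A filling with fewer than $n$ odd entries has an
entirely even column. That column repeats a vector, so $b_\lambda$ kills the
filling. A filling with at least $n$ odd entries repeats an odd vector
within some row, so $a_\lambda$ kills it. As $b_\lambda$ preserves the
number of odd entries, $a_\lambda b_\lambda$ acts by zero.
\end{proof}

\section{Points of Schur-finite Rational Rigid 2-Rings}

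\subsection{Splitting a morphism}
For identity maps, the next lemma and its algebra are due to Deligne
\cite[\S2]{Del02}, and were carried over to 2-rings in \cite[\S4]{Hys26}.
We will need arbitrary maps, with no finiteness condition on the target.

\begin{lemma}\label{lem:split}
Let $A$ be an algebra and let $f\colon X\to Y$ be a map in $\Mod_{\cC}(A)$,
with $X$ dualizable. If $f$ is not $\otimes$-nilpotent, then there is a
non-zero $A$-algebra $B$ such that the identity of $B$ or of $\Sigma B$
factors through $B\otimes_Af$.
\end{lemma}

\begin{proof}
We work in $\Mod_{\cC}(A)$. Desuspending $f$ twists the action of $\Sigma_n$
on its $n$th tensor power by the sign. So by Lemma~\ref{lem:parity}, after
replacing $f$ by $\Sigma^{-1}f$ if necessary, we may assume that
$e_n^+f^{\otimes n}\neq0$ for all $n$.

Form the tensor product of free commutative algebras
\[
S=\Sym(X^\vee)\otimes\Sym(Y)
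 \simeq\bigoplus_{i,j\geq0}\Sym^i(X^\vee)\otimes\Sym^j(Y).
\]
The inclusions of $X^\vee$ and $Y$ into $S$ correspond to $S$-linear maps
$v\colon S\to S\otimes X$ and $w\colon S\otimes Y\to S$. The composite
$w\circ(S\otimes f)\circ v$ is multiplication by the element
\[
\delta\colon A\longrightarrow X^\vee\otimes Y\longrightarrow S
\]
of $\pi_0S$, where the first arrow is adjoint to $f$.

Rationally, $\Sym^n$ is the summand of the $n$th tensor power cut out by
$e_n^+$, and multiplying $n$ generators is the projection onto it. Thus
$\delta^n$ lies in the summand $\Sym^n(X^\vee)\otimes\Sym^n(Y)$, where it is
adjoint to
\[
e_n^+f^{\otimes n}e_n^+=e_n^+f^{\otimes n}\neq0.
\]
So $\delta$ is not nilpotent. The algebra $B=S[\delta^{-1}]$ is the colimit
of $S$ along multiplication by $\delta$, and compactness of the unit gives
$\pi_0B=(\pi_0S)[\delta^{-1}]\neq0$. Over $B$ we have
$\delta^{-1}w\circ(B\otimes f)\circ v=\mathrm{id}_B$.
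\end{proof}

As in \cite{Del02} and \cite{Hys26}, the case of identity maps makes objects
free.

\begin{proposition}\label{prop:free}
If $\cC$ is Schur-finite, then every non-zero algebra $A$ maps to a non-zero
algebra $B$ such that each $B\otimes X$, for $X\in\cC$, has the form
$B^{\oplus p}\oplus\Sigma B^{\oplus q}$.
\end{proposition}

\begin{proof}
First fix one object $X$. Choose $\lambda$ with
$\cS_\lambda(X\oplus\Sigma^{-1}X)=0$, say with $r$ rows. Consider all
decompositions
\[
B\otimes X\simeq B^{\oplus p}\oplus\Sigma B^{\oplus q}\oplus M
\]
over non-zero $A$-algebras $B$, allowing $p=q=0$. In any of them,
$B^{\oplus(p+q)}$ is a summand of $B\otimes(X\oplus\Sigma^{-1}X)$. Hence
$B\otimes_{\QQ}\cS_\lambda(\QQ^{p+q})=0$, and $p+q<r$ by
Lemma~\ref{lem:dim}. We may therefore choose a decomposition with $p+q$
maximal. Its complement $M$ is dualizable. If $M$ were non-zero,
Lemma~\ref{lem:split} applied to $\mathrm{id}_M$ would split off one more
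summand over a non-zero $B$-algebra. So $M=0$.

Now well-order the equivalence classes of objects of $\cC$ and treat them in
turn, taking colimits at limit stages and at the end. The algebras stay
non-zero, and a free module stays free under base change.
\end{proof}

\subsection{A brief digression on dg algebras}
The next statement is known from \cite{BSY22}; see \cite{Mat17} for the
Noetherian case. Our proof is an algebraic form of a familiar remark from
supergeometry, that a nowhere vanishing homological vector field has no
cohomology.

\begin{lemma}\label{lem:field}
Every non-zero rational $\mathbb{E}_\infty$-ring $R$ admits an
$\mathbb{E}_\infty$-map to some $L=k[u^{\pm1}]$ with $k$ algebraically
closed.
\end{lemma}

\begin{proof}
Rational $\mathbb{E}_\infty$-rings are modeled by unbounded commutative dg
$\QQ$-algebras \cite[Proposition~7.1.4.11]{HA}, so let $(R,d)$ be such a
model. Let $J$ be the ideal generated by the elements of odd degree and
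their differentials. Note that $J$ contains all of $dR$.

Suppose that $1\in J$. Taking degree zero parts, we can write
$1=\sum a_i\,dx_i+\sum b_jy_j$ with $a_i$ even and $x_i,b_j,y_j$ odd. Then
$z=\sum a_ix_i$ satisfies
\[
dz=1+\sum(da_i)x_i-\sum b_jy_j.
\]
Each term in these two sums has degree zero and square zero, so $dz$ has an
inverse $s$. Differentiating $s\,dz=1$ gives $ds=0$. Hence $1=d(sz)$ and $R$
is acyclic, contrary to assumption.

So $R/J$ is a non-zero commutative ring. Ignoring its grading, choose a ring
map $\chi\colon R/J\to k$ to an algebraically closed field. Send $x\in R$ to
$\chi(x)u^n$ if $x$ has degree $2n$, and to $0$ if $x$ has odd degree. This
map of graded rings kills $dR$, so it is a map of dg algebras
$R\to k[u^{\pm1}]$.
\end{proof}

\subsection{The nilpotence theorem}
We now compose the three constructions.

\begin{theorem}\label{thm:nil}
Let $\cC$ be Schur-finite, and let $f\colon X\to Y$ be a map with $X\in\cC$
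and $Y\in\Ind(\cC)$. If $f$ is not $\otimes$-nilpotent, then $F(f)\neq0$ for
some point $F$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:split} gives a non-zero algebra $A$ such that the identity of
$A$ or of $\Sigma A$ factors through $A\otimes f$. Choose $A\to B$ as in
Proposition~\ref{prop:free}. The unit of $\Mod_{\cC}(B)$ is then a compact
generator. By Morita theory \cite[Proposition~7.1.2.7]{HA}, this gives a
symmetric monoidal equivalence $\Mod_{\cC}(B)\simeq\Mod(R)$, where $R\neq0$
is the endomorphism $\mathbb{E}_\infty$-ring of the unit. Choose $R\to L$ as
in Lemma~\ref{lem:field}, and let $F$ be the composite
\[
\Ind(\cC)\xrightarrow{\ B\otimes-\ }\Mod_{\cC}(B)\simeq\Mod(R)
\xrightarrow{\ L\otimes_R-\ }\Mod(L).
\]
This functor is symmetric monoidal and preserves colimits. It takes
dualizable objects to perfect modules, so it is a point of $\cC$. The
identity of $L$ or of $\Sigma L$ factors through $F(f)$, so $F(f)\neq0$.
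\end{proof}

\section{Homological Primes in the Schur-finite Case}

To realize a homological prime, we apply Theorem~\ref{thm:nil} to a single
map $\one\to E$. The object $E$ is a crude substitute for the pure-injective
object attached to the prime in \cite{BKS19}.

\begin{theorem}\label{thm:fields}
If $\cC$ is Schur-finite, then every homological prime $\gm$ equals $\gm_F$
for some point $F$.
\end{theorem}

\begin{proof}
Call a map $f$ in $\cC$ \emph{$\gm$-null} if $\im h(f)\in\gm$. Since $\gm$
is a Serre $\otimes$-ideal, such maps are closed under sums, composition
with arbitrary maps, and tensoring with objects. Let
$(f_i\colon W_i\to\one)_{i\in I}$ represent all the $\gm$-null maps with
target $\one$, and form the cofiber sequence
\[
\bigoplus_{i\in I}W_i\longrightarrow\one\xrightarrow{\ \eta\ }E
\]
in $\Ind(\cC)$.

We claim that $\eta$ is not $\otimes$-nilpotent. It is the filtered colimit
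of the maps $\eta_J\colon\one\to E_J$ in $\cC$ built in the same way from
finite subsets $J\subseteq I$. By compactness of $\one$, it is enough to
show that $\eta_J^{\otimes n}\neq0$ for all $J$ and $n$. The kernel of
$h(\eta_J)$ is $\sum_{i\in J}\im h(f_i)$, which lies in $\gm$. Since
tensoring with $h(E_J)$ is exact, the kernel of each
$h(E_J^{\otimes j}\otimes\eta_J)$ lies in $\gm$ too. The map
$h(\eta_J^{\otimes n})$ is the composite of these for $0\leq j<n$, so its
kernel also lies in $\gm$. As $h(\one)\notin\gm$, this map is non-zero,
which proves the claim.

Theorem~\ref{thm:nil} now gives a point $F$ with $F(\eta)\neq0$. The source
of $F(\eta)$ is one-dimensional, so $F(\eta)$ is injective, and
$\eta f_i=0$ implies $F(f_i)=0$ for all $i$. If $f\colon X\to Y$ is any
$\gm$-null map, then its adjoint $X\otimes Y^\vee\to\one$ is $\gm$-null. So
$F$ kills the adjoint, and therefore kills $f$. By \eqref{eq:kernel} and
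Fact~\ref{fact:mod}(a) we get $\gm\subseteq\gm_F$, and equality holds
because $\gm$ is maximal.
\end{proof}

It remains to compare two points over the same Balmer prime. The passage
from objects to maps below is the usual one for rank functions, as in
\cite{CL21}.

\begin{proposition}\label{prop:rank}
If two points $F$ and $G$ kill the same objects of $\cC$, then $F(f)$ and
$G(f)$ have the same rank for every map $f$ in $\cC$.
\end{proposition}

\begin{proof}
Points commute with Schur functors, so for any $X\in\cC$ the same Schur
functors kill $F(X)$ and $G(X)$. By Lemma~\ref{lem:dim}, their even parts
have the same dimension. Applying this to $\Sigma X$, so do their odd parts.
For a cofiber sequence $X\xrightarrow{f}Y\to Z$, the long exact sequence and
rank--nullity give, in terms of total dimensions,
\[
2\operatorname{rank}F(f)=\dim F(X)+\dim F(Y)-\dim F(Z).
\]
The same formula holds for $G$.
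\end{proof}

\begin{theorem}\label{thm:nos}
If $\cC$ is Schur-finite, then $\phi\colon\Spc^h(\cC)\to\Spc(\cC)$ is
bijective.
\end{theorem}

\begin{proof}
Surjectivity is Fact~\ref{fact:mod}(c). By Theorem~\ref{thm:fields}, any two
homological primes have the form $\gm_F$ and $\gm_G$. If they have the same
image under $\phi$, then $F$ and $G$ kill the same objects. By
Proposition~\ref{prop:rank} they kill the same maps, so $\gm_F=\gm_G$ by
\eqref{eq:kernel}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We close with the
example studied in \cite{Mat17} and \cite[Theorem~B]{BHR26}, whose
Schur-finiteness is proved in \cite{Hys26} using filtered objects.

\begin{remark}
Let $\cC=\Perf(R)$ for a rational $\mathbb{E}_\infty$-ring $R$. Each
$\Mod_{\cC}(A)$ is already generated by its unit, so the proof of
Theorem~\ref{thm:nil} works with $B=A$ and no hypothesis on Schur functors.
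If $X$ is a retract of a module with $c$ cells, then $\dim F(X)\leq c$ at
every point. By the proof of Lemma~\ref{lem:dim}, every point kills
$\cS_\lambda(X)$, where $\lambda$ is the rectangle with $c+1$ rows and
$(c+1)^2$ columns. Applying Theorem~\ref{thm:nil} to the identity of this
object gives $\cS_\lambda(X)=0$. So $\Perf(R)$ is Schur-finite, and
Theorem~\ref{thm:main} applies to it.
\end{remark}

\begin{thebibliography}{BHR26}

\bibitem[Bal20]{Bal20}
P.~Balmer, \emph{Nilpotence theorems via homological residue fields},
Tunisian J. Math. \textbf{2} (2020), 359--378.

\bibitem[BKS19]{BKS19}
P.~Balmer, H.~Krause and G.~Stevenson, \emph{Tensor-triangular fields:
ruminations}, Selecta Math. \textbf{25} (2019), article 13.

\bibitem[BN26]{BN26}
P.~Balmer and C.~Ni, \emph{Integral Schur-finiteness and the
Nerves-of-Steel Conjecture}, arXiv:2612.47015.

\bibitem[BHR26]{BHR26}
T.~Barthel, L.~Hyslop and M.~Ramzi, \emph{Geometric points in tensor
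triangular geometry}, arXiv:2603.25664.

\bibitem[BR87]{BR87}
A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras}, Adv. Math.
\textbf{64} (1987), 118--175.

\bibitem[BSY22]{BSY22}
R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic
Nullstellensatz}, arXiv:2207.09929.

\bibitem[CL21]{CL21}
J.~Chuang and A.~Lazarev, \emph{Rank functions on triangulated categories},
J. Reine Angew. Math. \textbf{781} (2021), 127--164.

\bibitem[Cou26]{Cou26}
K.~Coulembier, \emph{Another counterexample to the Nerves of Steel
Conjecture}, arXiv:2609.03489.

\bibitem[Del02]{Del02}
P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2}
(2002), 227--248.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[Hys26]{Hys26}
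L.~Hyslop, \emph{A nilpotence theorem for rational rigid 2-rings of moderate
growth}, arXiv:2605.24637.

\bibitem[Kim05]{Kim05}
S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense},
Math. Ann. \textbf{331} (2005), 173--201.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mat17]{Mat17}
A.~Mathew, \emph{Residue fields for a class of rational $E_\infty$-rings and
applications}, J. Pure Appl. Algebra \textbf{221} (2017), 707--748.

\end{thebibliography}

\end{document}
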